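\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CH}{\mathscr{H}}
\newcommand{\CS}{\mathscr{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\flux}{Flux}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Solutions at infinity of $p$-Laplace equations]{Solutions at infinity of $p$-Laplace equations on arbitrary manifolds}
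\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any noncompact Riemannian manifold, the solutions of $\Delta_p u=\Lambda(u)$ on an exterior domain with given boundary values are in bijection with the entire solutions. Here $1<p<+\infty$, $\Lambda$ is an increasing homeomorphism of $\rr$ fixing $0$, and no condition is imposed on growth, sign or energy. The bijection preserves order and uniform distance. It follows that $p$-stochastic completeness is equivalent to the $L^\infty$ comparison principle on exterior domains and, on complete manifolds, to the global Sobolev regularity of bounded subsolutions. This solves a problem of Bianchi, Pigola and Setti. For $p$-harmonic functions we obtain nonlinear versions of the theorems of Sario and of Sung, Tam and Wang, in which parabolicity becomes a property of the solution.
\end{abstract}

\maketitle

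\section{Introduction and main results}

The subject of this paper is the relation between the solutions of a $p$-Laplace equation that are defined only near the infinity of a manifold and those that are defined everywhere.\smallskip

Throughout, $(M,g)$ is a connected, noncompact Riemannian manifold without boundary, of dimension at least two. Completeness is assumed only where stated. Given $1<p<+\infty$, we put $A(\xi)=|\xi|^{p-2}\xi$ and $\Delta_pu=\dive A(\nabla u)$, and we consider the equation
\begin{equation}\label{eq}
\Delta_pu=\Lambda(u),
\end{equation}
where $\Lambda:\rr\to\rr$ is continuous and non-decreasing, with $\Lambda(0)=0$. The two cases of interest are $\Lambda\equiv0$ and
\begin{equation}\label{H}
\Lambda\ \text{ is an increasing homeomorphism of }\rr,
\end{equation}
the basic example being $\Lambda(t)=\lambda|t|^{p-2}t$ with $\lambda>0$. Solutions, subsolutions ($\Delta_pu\ge\Lambda(u)$) and supersolutions are continuous $W^{1,p}_{\rm loc}$ functions satisfying the relevant relation weakly. A property holds \emph{at infinity} if it holds outside some compact set, and a solution defined on all of $M$ is called \emph{entire}.\smallskip

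For $p=2$ the theory is classical. If $M$ is non-parabolic, a function which is harmonic at infinity lies at bounded distance from an entire harmonic function. If $M$ is parabolic, this happens exactly when its flux vanishes. These facts belong to Sario's theory of principal functions, \cite{RS}. Building on the work of Li and Tam, \cite{LT}, Sung, Tam and Wang, \cite{STW}, described in this way the spaces of harmonic functions on $M$ in terms of those on its ends. For the equation $\Delta u=\lambda u$, stochastic completeness implies that bounded subsolutions at infinity are dominated by multiples of the minimal positive solution, \cite{PS,BePS}. All of these arguments use the linearity of the equation.

For $p\ne2$, the results we know of require finite energy or a special geometry. Holopainen constructed nonconstant $p$-harmonic functions of finite energy on manifolds with two $p$-hyperbolic ends; see \cite{PST}. Lee, \cite{Le}, classified the bounded $p$-harmonic functions of finite energy when every end satisfies a Harnack inequality. Bj\"orn, Bj\"orn and Shanmugalingam, \cite{BBS}, characterized the spaces that carry nonconstant $p$-harmonic functions of finite energy. The closest work, and our starting point, is the paper \cite{BiPS} by Bianchi, Pigola and Setti. They proved the $L^\infty$ comparison for $\Delta_pu\ge\lambda u^{p-1}$ on $p$-stochastically complete manifolds with rotational symmetry, and asked whether it holds without symmetry; see \cite[Problem 1 and Ansatz 3.6]{BiPS}.\smallskip

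Our main result classifies all solutions at infinity in terms of entire ones, on every manifold. Fix a smooth domain $\Om\Subset M$ and an exhaustion $\Om\Subset\Om_1\Subset\Om_2\Subset\cdots$ of $M$ by smooth domains. Let $\CS(M)$ be the set of entire solutions of \eqref{eq}. For $f\in C^0(\partial\Om)$, let $\CS_f$ be the set of solutions on $M\setminus\bar\Om$ which take the boundary values $f$ continuously.

\begin{theoremA}\label{thA}
Assume \eqref{H} and let $f\in C^0(\partial\Om)$. Given $u\in\CS_f$, let $U_n$ be the solution of \eqref{eq} on $\Om_n$ such that $U_n=u$ on $\partial\Om_n$.
\begin{itemize}
\item[(a)] The sequence $U_n$ converges locally uniformly to an entire solution $\Pi u$ which is independent of the exhaustion, and
\[
\Pi:\CS_f\longrightarrow\CS(M)\quad\text{is a bijection.}
\]
\item[(b)] For all $u,v\in\CS_f$ we have, in $[0,+\infty]$,
\begin{equation}\label{iso}
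\sup_M\,(\Pi u-\Pi v)_+=\sup_{M\setminus\Om}\,(u-v)_+ .
\end{equation}
\item[(c)] The function $u-\Pi u$ is bounded, and $\Lambda(u)-\Lambda(\Pi u)\in L^1(M\setminus\Om)$.
\item[(d)] If $M$ is complete and $u$ is bounded, then $\Pi u$ is the only bounded entire solution $U$ such that $\Lambda(u)-\Lambda(U)\in L^1(M\setminus\Om)$.
\end{itemize}
\end{theoremA}

Thus $\CS(M)$, with its order and its uniform distance, is unaffected by changes of the metric or of the topology inside a compact set. Taking $f=0$, we also see that it is a product with one factor for each end of $M$.\smallskip

The question of \cite{BiPS} corresponds to the case where $0$ is the only bounded nonnegative entire solution. Following \cite{PRS,MV}, we call $M$ \emph{$p$-stochastically complete} if, for some and hence any $\lambda>0$, every bounded function $u\ge0$ satisfying $\Delta_pu\ge\lambda u^{p-1}$ on $M$ vanishes.

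\begin{theoremA}\label{thB}
Assume \eqref{H}. The following properties are equivalent.
\begin{itemize}
\item[(i)] $M$ is $p$-stochastically complete.
\item[(ii)] For some, hence any, $0\le f\in C^0(\partial\Om)$, the set $\CS_f$ contains exactly one bounded nonnegative function.
\item[(iii)] Let $u\ge0$ be a bounded subsolution and $v\ge0$ a supersolution on $M\setminus\bar\Om$, both continuous up to $\partial\Om$. If $u\le v$ on $\partial\Om$, then $u\le v$ on $M\setminus\Om$.
\end{itemize}
They imply the next property, and are equivalent to it if $M$ is complete.
\begin{itemize}
\item[(iv)] If $u\ge0$ is a bounded subsolution at infinity, then $\Lambda(u)$ and $|\nabla u|^p$ are integrable at infinity.
\end{itemize}
\end{theoremA}

For $\Lambda(t)=\lambda|t|^{p-2}t$, property (iv) gives $u\in L^{p-1}\cap W^{1,p}$ at infinity. This answers Problem 1 of \cite{BiPS}, while (iii) proves the Ansatz stated there. The decay and compact support theorems of that paper then hold without symmetry as well.\smallskip

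When $\Lambda\equiv0$ there is an obstruction, and a phenomenon appears which has no linear counterpart. Let $s$ be $p$-harmonic at infinity. Its \emph{flux} is
\[
\flux(s)=\int_{\partial\Om_n}\la A(\nabla s),\nu\ra ,
\]
where $\nu$ is the outward unit normal and $n$ is large. We say that $s$ is \emph{parabolic} if there are a compact set $K$ and compactly supported functions $\eta_n\in C^0(M)\cap W^{1,p}(M)$, converging to $1$ locally uniformly, such that
\[
\sup_n\int_{M\setminus K}(|\nabla s|+|\nabla\eta_n|)^{p-2}|\nabla\eta_n|^2<+\infty .
\]
Otherwise $s$ is \emph{hyperbolic}. For $p=2$ the function $s$ drops out, and this is the usual alternative for $M$.

Let $D_1,\dots,D_N$ be the ends of $M$ with respect to $\Om$, that is, the components of $M\setminus\bar\Om$ which are not relatively compact. Denote by $\CH(M)$ the set of entire $p$-harmonic functions that are bounded on one side on each $D_i$. Denote by $\CH_0(D_i)$ the set of $p$-harmonic functions on $D_i$ that are bounded on one side and vanish continuously on $\partial D_i$. We regard an element of $\prod_i\CH_0(D_i)$ as a function on $M\setminus\Om$, equal to zero off the ends.

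\begin{theoremA}\label{thC}
Let $\Lambda\equiv0$.
\begin{itemize}
\item[(a)] Let $s$ be $p$-harmonic at infinity. There is an entire $p$-harmonic function $U$ with $U-s$ bounded at infinity if and only if $s$ is hyperbolic or $\flux(s)=0$.
\item[(b)] If $M$ is $p$-hyperbolic, the construction of Theorem \ref{thA} gives a bijection
\[
\Pi:\CH_0(D_1)\times\dots\times\CH_0(D_N)\longrightarrow\CH(M)
\]
such that $u-\Pi u$ is bounded and \eqref{iso} holds. It restricts to bijections between the bounded functions, and between the nonnegative functions, on the two sides.
\item[(c)] If $M$ is $p$-parabolic, the relation ``$u-U$ is bounded'' is a bijection between $\{u\in\prod_i\CH_0(D_i):\flux(u)=0\}$ and $\CH(M)/\rr$.
\end{itemize}
The one-sided bounds can be omitted from the definitions of $\CH$ and $\CH_0$ in \textup{(b)} if $p\ge2$, and in \textup{(c)} if $p\le2$.
\end{theoremA}

The dependence on $s$ in (a) is unavoidable. For each $p<2$, the flux can be an obstruction on a $p$-hyperbolic manifold. For each $p>2$, it can fail to be one on a $p$-parabolic manifold. See Remark \ref{rem-type}.\smallskip

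The proofs rest on two ingredients.
\begin{itemize}
\item[a)] We measure a perturbation $w$ of a function $u$ by the \emph{relative energy} $\int(|\nabla u|+|\nabla w|)^{p-2}|\nabla w|^2$, which may be finite even if $u$ has infinite energy. We call $v$ asymptotic to $u$ if $v-u$ is a limit of compactly supported functions with bounded relative energy. Although the energy depends on $u$, this is an equivalence relation, and the comparison principle holds within each class.
\item[b)] Solving Dirichlet problems along an exhaustion does not change the class. This makes the construction of $\Pi$ reversible.
\end{itemize}
The integrand in a) is the quasi-norm of Barrett and Liu, \cite{BL}, and its algebraic properties are those of the shifted $N$-functions of Diening and Ettwein, \cite{DE}. Weighted energies of perturbations also occur, in Euclidean space, in the recent work \cite{Ru} on Runge approximation. The $L^1$ estimates are obtained by testing with approximations of the sign function, as in Brezis and Strauss, \cite{BS}.\smallskip

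Here is the plan of the paper.\smallskip

\noindent - Section \ref{sec-energy} introduces the asymptotic classes and proves the comparison principle within a class.\smallskip

\noindent - In Section \ref{sec-exist} we solve the exterior and the entire problem in a given class, and we prove Theorem \ref{thA}.\smallskip

\noindent - Section \ref{sec-sc} deals with $p$-stochastic completeness and Theorem \ref{thB}.\smallskip

\noindent - In Section \ref{sec-harm} we prove Theorem \ref{thC} and give the examples mentioned above.\smallskip

\noindent - Section \ref{sec-decay} records the applications to decay and compact support.

\section{Relative energy and asymptotic classes}\label{sec-energy}

\subsection{Basic facts}
For an open set $D$ we write $X(D)=C^0(D)\cap W^{1,p}_{\rm loc}(D)$. The compactly supported elements of $X(D)$ are admissible test functions. A \emph{cut-off at infinity} for a compact set $K$ is a smooth function $\chi:M\to[0,1]$ which vanishes near $K$ and equals $1$ at infinity. We put $h_\delta(t)=\min\{t_+/\delta,1\}$.

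We shall use the following standard local properties of \eqref{eq}.
\begin{itemize}
\item[(L1)] Let $u$ be a subsolution and $v$ a supersolution on an open set $D\Subset M$, both continuous on $\bar D$. Then $u-v\le\max_{\partial D}(u-v)_+$.
\item[(L2)] On a smooth open set $D\Subset M$, the Dirichlet problem with continuous data has a unique solution $u\in C^0(\bar D)$. If the data are the values of a function $s\in C^1(\bar D)$, then $u-s\in W^{1,p}_0(D)$.
\item[(L3)] Solutions are of class $C^1$. A sequence of solutions which is bounded in $L^p_{\rm loc}$ is locally uniformly bounded, and has a subsequence converging in $C^1_{\rm loc}$ to a solution.
\end{itemize}
For (L1), test with $(u-v-c)_+$, where $c$ exceeds the right-hand side. For (L2) with $C^1$ data, minimize the energy and use the boundary continuity theorem of \cite{GZ}; continuous data are then reached by means of (L1). In (L3), the local bound holds because $u_+$ and $u_-$ are $p$-subharmonic, see \cite[Chapter 3]{HKM}, and the compactness follows from the $C^{1,\alpha}$ estimates of \cite{To}.\smallskip

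Let $k=\max\{2,p\}$ and $l=\min\{2,p\}$. For $a\ge0$ and $t>0$ set
\[
\psi_a(t)=(a+t)^{p-2}t,\qquad\Phi_a(t)=t\,\psi_a(t),\qquad\psi_a(0)=\Phi_a(0)=0 .
\]

\begin{lemma}\label{lem-alg}
Let $a,b,t,\tau\ge0$, let $0<\delta\le1$, and let $\xi,\zeta$ be vectors of a Euclidean space. With constants $c,C>0$ depending only on $p$:
\begin{itemize}
\item[(i)] $\la A(\zeta)-A(\xi),\zeta-\xi\ra\ge c\,\Phi_{|\xi|}(|\zeta-\xi|)$ and $|A(\zeta)-A(\xi)|\le C\psi_{|\xi|}(|\zeta-\xi|)$.
\item[(ii)] $\Phi_a$ is increasing, $\Phi_a(t/\delta)\le\delta^{-k}\Phi_a(t)$, and $\Phi_a(t+\tau)\le2^k(\Phi_a(t)+\Phi_a(\tau))$.
\item[(iii)] $\psi_a(\tau)t\le\delta\Phi_a(\tau)+\delta^{1-k}\Phi_a(t)$ and $\psi_a(\tau)t\le\delta^{-1}\Phi_a(\tau)+\delta^{l-1}\Phi_a(t)$.
\item[(iv)] If $|a-b|\le\tau$, then $\Phi_b(t)\le C(\Phi_a(t)+\Phi_a(\tau))$.
\item[(v)] $\Phi_a(t)\le(a+t)^p$ and $t^p\le2\Phi_a(t)+a^p$. Moreover $\Phi_a(t)\ge t^p$ if $p\ge2$, and $\Phi_a(t)\le t^p$ if $p\le2$.
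\end{itemize}
\end{lemma}

\begin{proof}
The inequalities in (i) are the usual ones for $A$, with the weight $(|\xi|+|\zeta|)^{p-2}$ replaced by the comparable weight $(|\xi|+|\zeta-\xi|)^{p-2}$.

The quantity $t\psi_a'(t)/\psi_a(t)=1+(p-2)t/(a+t)$ lies in $[l-1,k-1]$. Hence $\psi_a$ is increasing, and
\[
\psi_a(t/\delta)\le\delta^{1-k}\psi_a(t),\qquad\psi_a(\delta t)\le\delta^{l-1}\psi_a(t).
\]
This gives (ii). The first inequality in (iii) follows by distinguishing the cases $t\le\delta\tau$ and $\tau<t/\delta$, and the second by distinguishing $t\le\tau/\delta$ and $\tau<\delta t$.

For (iv), let $\sigma=\max\{t,\tau\}$. The numbers $a+\sigma$ and $b+\sigma$ are within a factor $2$ of each other, so $\Phi_b(t)\le\Phi_b(\sigma)\le2^{|p-2|}\Phi_a(\sigma)$. Finally, (v) is immediate once one notes that $\Phi_a(t)\ge t^p/2$ for $t\ge a$.
\end{proof}

The next lemma is a Caccioppoli inequality for differences.

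\begin{lemma}\label{lem-cacc}
Let $u$ be a subsolution and $v$ a supersolution on an open set $D$. Let $z=(u-v-\e)_+$ with $\e\ge0$, and assume $z\le L$. Let $\eta\in X(D)$ satisfy $0\le\eta\le1$, and suppose that $\eta z$ has compact support in $D$. Then, both for $a=|\nabla u|$ and for $a=|\nabla v|$,
\[
\int_D\eta^k\,\Phi_a(|\nabla z|)\le C(p,L)\int_{\{z>0\}}\Phi_a(|\nabla\eta|).
\]
\end{lemma}

\begin{proof}
Test the two inequalities with $\eta^kz$ and subtract. Since $\Lambda(u)\ge\Lambda(v)$ on $\{z>0\}$, Lemma \ref{lem-alg} (i) gives
\[
\int_D\eta^k\Phi_a(|\nabla z|)\le CL\int_{\{z>0\}}\eta^{k-1}\psi_a(|\nabla z|)\,|\nabla\eta| .
\]
By the first inequality of Lemma \ref{lem-alg} (iii), with $\delta\eta$ in place of $\delta$, the last integrand is at most $\delta\eta^k\Phi_a(|\nabla z|)+\delta^{1-k}\Phi_a(|\nabla\eta|)$. The left-hand side is finite, so the first term can be absorbed when $\delta$ is small.
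\end{proof}

\subsection{The equivalence relation}
For $u,w\in X(D)$, the \emph{energy of $w$ relative to $u$} is
\[
E_u(w;D)=\int_D\Phi_{|\nabla u|}(|\nabla w|).
\]
By a \emph{function at infinity} we mean an element of $X(M\setminus K)$ for some compact set $K$. Two such functions are identified if they agree at infinity.

\begin{definition}
Let $u$ and $w$ be functions at infinity. We write $w\in\CN(u)$ if there are a compact set $K$ and functions $w_n\in X(M\setminus K)$, each vanishing at infinity, such that $w_n\to w$ locally uniformly on $M\setminus K$ and
\[
E_u(w;M\setminus K)+\sup_nE_u(w_n;M\setminus K)<+\infty .
\]
We say that $v$ is \emph{asymptotic} to $u$, and write $v\sim u$, if $v-u\in\CN(u)$.
\end{definition}

The set $K$ can always be enlarged. Note that $\CN(u)$ depends only on $|\nabla u|$, and that a $p$-harmonic function $s$ at infinity is parabolic if and only if $1\in\CN(s)$.

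\begin{lemma}\label{lem-equiv}
The set $\CN(u)$ is a vector space. If $w\in\CN(u)$ and $h$ is a piecewise linear Lipschitz function with $h(0)=0$, then $h(w)\in\CN(u)$. If $v\sim u$, then $\CN(v)=\CN(u)$. Consequently $\sim$ is an equivalence relation.
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{lem-alg} (ii). Let $v\sim u$, and let $D$ be the complement of a large compact set. By Lemma \ref{lem-alg} (iv),
\[
E_v(\vp;D)\le C\big(E_u(\vp;D)+E_u(v-u;D)\big)\qquad\text{for all }\vp\in X(D).
\]
Hence $\CN(u)\subset\CN(v)$. The choice $\vp=v-u$ shows that $E_v(v-u;D)$ is finite, so we may exchange $u$ and $v$ and obtain the opposite inclusion.

It follows that $u-v\in\CN(v)$, which is the symmetry of $\sim$. If also $y\sim v$, then $y-u=(y-v)+(v-u)\in\CN(u)$, which is transitivity.
\end{proof}

\subsection{Comparing asymptotic solutions}
The functions in $\CN(v)$ produce no boundary term at infinity. This is a consequence of the following observation.

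\begin{lemma}\label{lem-conv}
Let $u,v\in X(D)$ satisfy $E_v(u-v;D)<+\infty$, and put $Y=A(\nabla u)-A(\nabla v)$. Let $\vp_n,\vp\in X(D)$ be such that $\vp_n\to\vp$ locally uniformly, and such that $E_v(\vp_n;D)$ and $E_v(\vp;D)$ are bounded by a constant $B$. Then
\[
\int_D\la Y,\nabla\vp_n\ra\longrightarrow\int_D\la Y,\nabla\vp\ra .
\]
\end{lemma}

\begin{proof}
Let $D'\Subset D$ be open. By Lemma \ref{lem-alg} (v), the sequence $\nabla\vp_n$ is bounded in $L^p(D')$, so it converges weakly to $\nabla\vp$. Since $Y\in L^{p/(p-1)}(D')$, the integrals over $D'$ converge. By Lemma \ref{lem-alg} (i) and (iii),
\[
\int_{D\setminus D'}|Y||\nabla\vp_n|\le C\big(\delta^{-1}E_v(u-v;D\setminus D')+\delta^{l-1}B\big),
\]
and the same bound holds for $\vp$. The right-hand side is made arbitrarily small by choosing first $\delta$ and then $D'$.
\end{proof}

\begin{proposition}\label{prop-test}
Let $u\sim v$ be solutions on an open set $D$ whose complement is compact, possibly empty. Let $0\le\vp\in X(M)\cap\CN(v)$. Assume that $\supp\vp\subset D$ and that $u>v$ on $\{\vp>0\}$. Then
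\begin{equation}\label{test}
\int_D\la A(\nabla u)-A(\nabla v),\nabla\vp\ra+\int_D(\Lambda(u)-\Lambda(v))\,\vp\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $K\supset M\setminus D$ and functions $y_n\to\vp$ on $M\setminus K$ as in the definition of $\CN(v)$. Let $\chi$ be a cut-off at infinity for $K$, and put
\[
\vp_n=\min\{\vp,\ (1-\chi)\vp+\chi(y_n)_+\}.
\]
Then $0\le\vp_n\le\vp$, each $\vp_n$ has compact support in $D$, and $\vp_n\to\vp$ locally uniformly. The intersection of $\supp\vp$ with a compact subset of $M$ is compact in $D$. Hence, on the open set $\{\vp>0\}$, the energies $E_v(u-v)$ and $E_v(\vp)$ are finite and $E_v(\vp_n)$ is bounded.

Testing the two equations with $\vp_n$ gives equality in \eqref{test} with $\vp_n$ in place of $\vp$. Now let $n\to+\infty$. We use Lemma \ref{lem-conv} on $\{\vp>0\}$ for the first integral, and Fatou's lemma for the second, whose integrand is nonnegative.
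\end{proof}

\begin{corollary}\label{cor-comp}
Let $u\sim v$ be solutions at infinity.
\begin{itemize}
\item[(a)] If $u,v\in\CS_f$, then $u=v$.
\item[(b)] If $u,v\in\CS(M)$, then $u-v$ is constant. If in addition \eqref{H} holds or $1\notin\CN(v)$, then $u=v$.
\item[(c)] $\Lambda(u)-\Lambda(v)$ is integrable at infinity.
\end{itemize}
\end{corollary}

\begin{proof}
In cases (a) and (b), take $\vp=(u-v-\e)_+$ with $\e>0$, extended by zero to $\Om$ in case (a). By \eqref{test} and Lemma \ref{lem-alg} (i), $\nabla\vp=0$, so $\vp$ is constant on $M$. This holds for every $\e>0$, and also with $u$ and $v$ exchanged. Therefore $u-v$ is a constant $c$, and $c=0$ in case (a). In case (b) we have $c\in\CN(v)$ and, by the equation, $\Lambda(v+c)=\Lambda(v)$. Either additional assumption forces $c=0$.

For (c), let $u$ and $v$ be solutions outside $K$ and let $\chi$ be a cut-off at infinity for $K$. Take $\vp=\chi h_\delta(u-v)$ in \eqref{test}. The term containing $h_\delta'$ is nonnegative, whence
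\[
\int\chi\,h_\delta(u-v)\,(\Lambda(u)-\Lambda(v))\le\int|A(\nabla u)-A(\nabla v)|\,|\nabla\chi|<+\infty .
\]
Let $\delta\to0$, and then exchange $u$ and $v$.
\end{proof}

\section{Exterior and entire solutions}\label{sec-exist}

\subsection{The exterior problem}
We first show that exhaustion procedures preserve the asymptotic class.

\begin{lemma}\label{lem-exh}
Let $s$ be a solution on $M\setminus\bar\Om$, continuous up to $\partial\Om$. Let $u_n$ be solutions on $\Om_n\setminus\bar\Om$, continuous up to the boundary, such that $u_n=s$ on $\partial\Om_n$ and $|u_n-s|\le L$ on $\partial\Om$. Then a subsequence converges in $C^1_{\rm loc}(M\setminus\bar\Om)$, and every such limit $u$ satisfies $|u-s|\le L$ and $u\sim s$.
\end{lemma}

\begin{proof}
By (L1) we have $|u_n-s|\le L$, so (L3) provides a convergent subsequence. Let $u_n\to u$ along a subsequence. The function
\[
w_n=(u_n-s-1/n)_+-(s-u_n-1/n)_+
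\]
vanishes near $\partial\Om_n$, and we extend it by zero outside $\Om_n$. Then $w_n\to u-s$ locally uniformly. Let $\chi$ be a cut-off at infinity for $\bar\Om$. Lemma \ref{lem-cacc}, applied to each of the two terms of $w_n$ with $a=|\nabla s|$, gives
\[
\int\chi^k\,\Phi_{|\nabla s|}(|\nabla w_n|)\le C(p,L)\int\Phi_{|\nabla s|}(|\nabla\chi|)<+\infty .
\]
We have $\nabla w_n\to\nabla(u-s)$ pointwise on $\{u\ne s\}$, and $\nabla(u-s)=0$ a.e. on $\{u=s\}$. By Fatou's lemma the same bound holds for $u-s$. Hence $u-s\in\CN(s)$.
\end{proof}

\begin{proposition}\label{prop-ext}
Let $s$ be a solution on $M\setminus\bar\Om$, continuous up to $\partial\Om$, and let $f\in C^0(\partial\Om)$. There is exactly one $u\in\CS_f$ with $u\sim s$. It satisfies $|u-s|\le\max_{\partial\Om}|f-s|$, and it is the locally uniform limit of the solutions $u_n$ of
\begin{equation}\label{ext-n}
\begin{cases}
\Delta_pu_n=\Lambda(u_n)&\text{on }\Om_n\setminus\bar\Om,\\
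u_n=f&\text{on }\partial\Om,\\
u_n=s&\text{on }\partial\Om_n .
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem-exh} applies to $u_n$. A subsequence which converges in $C^1_{\rm loc}(M\setminus\bar\Om)$ converges uniformly on $\partial\Om_1$ and hence, by (L1), on $\bar\Om_1\setminus\Om$. Its limit thus belongs to $\CS_f$ and is asymptotic to $s$. By Lemma \ref{lem-equiv} and Corollary \ref{cor-comp} (a) there is only one such function, so the whole sequence converges.
\end{proof}

\subsection{The entire problem}
When the inner boundary is removed, the maximum principle no longer bounds the approximating sequence. We use an energy estimate instead. Note that, if $s$ is $p$-harmonic outside $K$ and $\chi$ is a cut-off at infinity for $K$, then
\begin{equation}\label{flux}
\flux(s)=\int\la A(\nabla s),\nabla\chi\ra .
\end{equation}

\begin{proposition}\label{prop-ent}
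Let $s$ be a solution at infinity. Assume one of the following:
\begin{itemize}
\item[($\alpha$)] condition \eqref{H} holds;
\item[($\beta$)] $\Lambda\equiv0$, and $s$ is hyperbolic or has zero flux.
\end{itemize}
For large $n$, let $U_n$ be the solution on $\Om_n$ with $U_n=s$ on $\partial\Om_n$. Then $U_n$ is locally uniformly bounded. Every subsequential limit $U$ is an entire solution such that $U\sim s$ and $U-s$ is bounded at infinity.
\end{proposition}

\begin{proof}
After multiplying $s$ by a cut-off at infinity, we may suppose that $s\in C^1(M)$ and that $s$ solves \eqref{eq} outside a compact set $K$. The statement does not involve $\Om$, so we may also suppose that $K\subset\Om$. Fix $\theta\in C_c^\infty(\Om)$ with $0\le\theta\le1$ and $\theta=1$ near $K$. For compactly supported $\vp\in X(M)$ put
\[
T(\vp)=-\int_M\big(\la A(\nabla s),\nabla\vp\ra+\Lambda(s)\vp\big).
\]
Since $s$ is a solution outside $K$, we have $T(\vp)=T(\theta\vp)$.

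Let $w_n=U_n-s\in W^{1,p}_0(\Om_n)$, extended by zero, and let $c_n$ be its mean value over $\Om$. Put
\[
e_n=E_s(w_n;M),\qquad J_n=\int_{\Om_n}(\Lambda(U_n)-\Lambda(s))\,w_n .
\]
The integrand of $J_n$ is nonnegative. By Lemma \ref{lem-alg} (v),
\begin{equation}\label{loc-grad}
\int_D|\nabla w_n|^p\le2e_n+\int_D|\nabla s|^p\qquad\text{for every }D\Subset M .
\end{equation}
Test the equation of $U_n$ with $w_n$. Using the Poincar\'e inequality on $\Om$ and \eqref{loc-grad}, we get
\[
c\,e_n+J_n\le T(w_n)=T(\theta(w_n-c_n))+c_nT(\theta)\le C\big(1+e_n^{1/p}+|c_n|\big).
\]
Since $p>1$, it follows that
\begin{equation}\label{key}
e_n+J_n\le C_0(1+|c_n|),
\end{equation}
with $C_0$ independent of $n$. We claim that $c_n$ is bounded.\smallskip

\noindent\emph{Case} ($\alpha$). The function $s$ is bounded on $\Om$, and $\Lambda(t)\to\pm\infty$ as $t\to\pm\infty$. So for each $B>0$ there is $C_B$ such that $(\Lambda(s+t)-\Lambda(s))t\ge B|t|-C_B$ on $\Om$, for all $t\in\rr$. Hence $J_n\ge(B|c_n|-C_B)\vol\Om$. Choosing $B\vol\Om>C_0$, the claim follows from \eqref{key}.\smallskip

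\noindent\emph{Case} ($\beta$). Suppose that $|c_n|\to+\infty$ along a subsequence. Replacing $s$ by $-s$ if necessary, we may assume $c_n\to+\infty$. By \eqref{loc-grad} and \eqref{key}, $\nabla w_n/c_n\to0$ in $L^p_{\rm loc}(M)$. The mean value of $w_n/c_n$ over $\Om$ is $1$, so the Poincar\'e inequality on each $\Om_j$ shows that $U_n/c_n\to1$ in $L^p_{\rm loc}(M)$. These functions are $p$-harmonic, so the convergence is locally uniform by (L3).

Therefore the compactly supported functions $\eta_n=h_1(w_n)$ equal $1$ on any given compact set when $n$ is large. Testing the equation of $U_n$ with $\eta_n$ gives, for large $n$,
\[
c\,E_s(\eta_n;M)\le\int_{\Om_n}\la A(\nabla U_n)-A(\nabla s),\nabla\eta_n\ra=T(\eta_n)=T(\theta)=\flux(s).
\]
Thus $s$ is parabolic. Since $\eta_n$ is not constant, we also get $\flux(s)>0$. This contradicts ($\beta$) and proves the claim.\smallskip

By \eqref{key}, \eqref{loc-grad} and the Poincar\'e inequality, $U_n$ is now bounded in $L^p_{\rm loc}(M)$. The conclusion follows from (L3) and Lemma \ref{lem-exh}.
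\end{proof}

\subsection{Bounded solutions on complete manifolds}
The last ingredient of Theorem \ref{thA} is needed only for part (d).

\begin{lemma}\label{lem-vol}
Let $M$ be complete, let $u,v$ be bounded entire solutions, and let $z=(u-v-\e)_+$ with $\e>0$. If $\{z>0\}$ has finite volume, then $z$ is constant.
\end{lemma}

\begin{proof}
Let $0\le\zeta\le1$ be a compactly supported Lipschitz function with $\zeta=1$ on $B_R(o)$ and $|\nabla\zeta|\le1/R$. If $p\le2$, Lemmas \ref{lem-cacc} and \ref{lem-alg} (v) give
\[
\int_{B_R(o)}\Phi_{|\nabla v|}(|\nabla z|)\le CR^{-p}\vol\{z>0\},
\]
and it suffices to let $R\to+\infty$.

Let $p>2$, and put $G=|\nabla u|+|\nabla v|$, $\eta=\zeta^{p/2}$ and $\vp=\eta z$. Testing the difference of the equations with $\eta^2z$, and using the Cauchy--Schwarz inequality, we obtain $\int G^{p-2}\eta^2|\nabla z|^2\le C\int G^{p-2}z^2|\nabla\eta|^2$. Hence
\[
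\int G^{p-2}|\nabla\vp|^2\le C\int G^{p-2}z^2|\nabla\eta|^2 .
\]
Next we test the equation of $u$ with $u\vp^2$. Since $u\Lambda(u)\ge0$,
\[
\int\vp^2|\nabla u|^p\le4\|u\|_\infty^2\int|\nabla u|^{p-2}|\nabla\vp|^2,
\]
and likewise for $v$. Thus $I=\int\zeta^pz^2G^p$ satisfies
\[
I\le C\int z^2(\zeta G)^{p-2}|\nabla\zeta|^2\le C\,I^{1-2/p}\Big(\int z^2|\nabla\zeta|^p\Big)^{2/p},
\]
so that $I\le CR^{-p}\vol\{z>0\}$. Letting $R\to+\infty$, we find that $G=0$ on $\{z>0\}$. Hence $\nabla z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(a) Let $u\in\CS_f$. By Proposition \ref{prop-ent} and Corollary \ref{cor-comp} (b), the class of $u$ contains exactly one entire solution $\Pi u$, and $U_n\to\Pi u$ for every exhaustion. Conversely, by Proposition \ref{prop-ext}, the class of any $U\in\CS(M)$ contains exactly one element of $\CS_f$. Hence $\Pi$ is a bijection.\smallskip

(b) Let $c\ge0$. If $u\le v+c$, then by (L1) the same inequality holds between the solutions on $\Om_n$ with boundary values $u$ and $v$. Therefore $\Pi u\le\Pi v+c$. Conversely, if $\Pi u\le\Pi v+c$, the same inequality holds between the solutions of \eqref{ext-n} with $s=\Pi u$ and $s=\Pi v$. These converge to $u$ and $v$ by Proposition \ref{prop-ext}, so $u\le v+c$.\smallskip

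(c) This follows from Proposition \ref{prop-ext} and Corollary \ref{cor-comp} (c).\smallskip

(d) The solution $\Pi u$ is bounded by (c). If $U$ is as in the statement, then $\Lambda(U)-\Lambda(\Pi u)\in L^1(M)$. For $\e>0$, the function $\Lambda(t+\e)-\Lambda(t)$ has a positive lower bound on bounded intervals, so $\{|U-\Pi u|>\e\}$ has finite volume. Lemma \ref{lem-vol}, used for every $\e$ and in both orders, shows that $U-\Pi u$ is constant. The constant is zero because $\Lambda$ is injective.
\end{proof}

\section{Global comparisons and Sobolev regularity: arbitrary manifolds}\label{sec-sc}

We assume \eqref{H} throughout this section. Let $u$ be a subsolution on an open set and let $\gamma>0$. Testing with $\vp\,h_\delta(u-\gamma)$, where $\vp\ge0$, and letting $\delta\to0$, we obtain
\begin{equation}\label{trunc}
\Delta_p(u-\gamma)_+\ge\Lambda(\gamma)\,\mathbf 1_{\{u>\gamma\}} .
\end{equation}
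Only the monotonicity of $\Lambda$ is used here. The following fact is known, see \cite{PRS,MV}, and we include its short proof.

\begin{lemma}\label{lem-sc}
The manifold $M$ is $p$-stochastically complete if and only if $0$ is the only bounded nonnegative element of $\CS(M)$. In this case, for every $L>0$, the solutions $V_n$ on $\Om_n$ with $V_n=L$ on $\partial\Om_n$ converge to $0$ in $C^1_{\rm loc}(M)$.
\end{lemma}

\begin{proof}
Let $u\ge0$ be a nonzero bounded entire subsolution. If $\tilde\Lambda$ is another nonlinearity satisfying \eqref{H}, choose $0<\gamma<\sup u$ such that $\tilde\Lambda(\sup u-\gamma)\le\Lambda(\gamma)$. By \eqref{trunc}, $(u-\gamma)_+$ is a nonzero subsolution for $\tilde\Lambda$. So the existence of such a subsolution does not depend on the nonlinearity.

By (L1) and (L3), the functions $V_n$ decrease, and converge in $C^1_{\rm loc}$, to an entire solution $V$ with $0\le V\le L$. Again by (L1), $V$ lies above every entire subsolution which is at most $L$. Both assertions follow.
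\end{proof}

The integrability of bounded subsolutions holds in a quantitative form.

\begin{proposition}\label{prop-mass}
Let $M$ be $p$-stochastically complete. Let $u\ge0$ be a bounded subsolution outside a compact set $K$, and let $\chi$ be a cut-off at infinity for $K$. Then
\[
\int\chi\,\Lambda(u)\le\int|\nabla u|^{p-1}|\nabla\chi|\qquad\text{and}\qquad\int\chi^k|\nabla u|^p<+\infty .
\]
\end{proposition}

\begin{proof}
Take $L>\sup u$, and let $V_n$ be as in Lemma \ref{lem-sc}. For large $n$ put $z_n=(u-V_n)_+$ on $\Om_n\setminus K$. Then $\chi z_n$ has compact support in $\Om_n\setminus K$. We test the inequality for $u$ and the equation of $V_n$ with $\chi h_\delta(z_n)$ and subtract. Discarding the term containing $h_\delta'$ and letting $\delta\to0$, we get
\[
\int_{\{u>V_n\}}\chi\,(\Lambda(u)-\Lambda(V_n))\le\int|A(\nabla u)-A(\nabla V_n)|\,|\nabla\chi| .
\]
Since $V_n\to0$ in $C^1_{\rm loc}$, Fatou's lemma gives the first inequality. Moreover, by Lemma \ref{lem-cacc},
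\[
\int\chi^k\,\Phi_{|\nabla u|}(|\nabla z_n|)\le C(p,L)\int\Phi_{|\nabla u|}(|\nabla\chi|)<+\infty .
\]
Now $\nabla z_n\to\nabla u$ a.e., and $\Phi_a(a)=2^{p-2}a^p$. A second application of Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(i) $\Leftrightarrow$ (ii). Let $f\ge0$ and $u\in\CS_f$. By Theorem \ref{thA} (c), $u$ is bounded if and only if $\Pi u$ is bounded. If $u\ge0$, then $U_n\ge0$, so $\Pi u\ge0$. If $\Pi u\ge0$, then the solutions of \eqref{ext-n} with $s=\Pi u$ are nonnegative, so $u\ge0$. Thus $\Pi$ is a bijection between the bounded nonnegative elements of $\CS_f$ and those of $\CS(M)$. The equivalence, for each $f\ge0$, now follows from Lemma \ref{lem-sc}.\smallskip

(ii) $\Leftrightarrow$ (iii). Given $0\le f\le L$, let $\underline u_n$ and $\overline u_n$ be the solutions on $\Om_n\setminus\bar\Om$ which equal $f$ on $\partial\Om$ and equal $0$ and $L$, respectively, on $\partial\Om_n$. By (L1), these are monotone sequences with values in $[0,L]$. As in the proof of Proposition \ref{prop-ext}, their limits $\underline u$ and $\overline u$ belong to $\CS_f$. In particular a bounded nonnegative solution always exists, and (iii) implies that it is unique.

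Conversely, assume (ii), and let $u,v$ be as in (iii). Choose $f=u|_{\partial\Om}$ and $L=\sup u$. By (L1), $u\le\overline u_n$ and $\underline u_n\le v$. Hence $u\le\overline u=\underline u\le v$.\smallskip

The implication (i) $\Rightarrow$ (iv) is Proposition \ref{prop-mass}. Finally, let $M$ be complete and assume (iv). Every bounded nonnegative $U\in\CS(M)$ then satisfies $\Lambda(U)\in L^1(M)$. Theorem \ref{thA} (d), with $f=0$ and $u=0$, gives $U=0$. So (i) holds by Lemma \ref{lem-sc}.
\end{proof}

\begin{remark}
For $p=2$, the comparison in (iii) holds on every domain of a stochastically complete manifold, \cite[Lemma 3.12]{BiPS}. For $p>2$ it can fail when the boundary is not compact.

Let $\Sigma$ be $\rr^2$ with a metric $dr^2+\sigma(r)^2d\theta^2$, where $\sigma(r)=e^{r^p}$ for $r\ge1$. The function $(\sigma^{-1}\int_0^r\sigma)^{1/(p-1)}$ is comparable to $1/r$ at infinity. It is not integrable, so $\Sigma$ is $p$-stochastically complete by \cite[Lemma 4.2]{BiPS}. The same is true of $M=\rr\times\Sigma$. Indeed, the maximal solution $V$ in the proof of Lemma \ref{lem-sc} is invariant under isometries, and therefore descends to $\Sigma$.

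Take $\Lambda(t)=(p-1)|t|^{p-2}t$ and $0<b<p-2$, let $x$ be the coordinate on $\rr$, and put
\[
v=e^x,\qquad u=e^x+\delta\sin\pi x-r^{-b},\qquad D=\{0<x<1,\ r^{-b}<\delta\sin\pi x\}.
\]
Then $v$ is a solution, and both functions are positive and bounded on $D$. For small $\delta>0$ we have, on $D$, the bounds $r>\delta^{-1/b}$ and $1/2\le|\nabla u|\le4$, and consequently
\[
\Delta_pu=|\nabla u|^{p-2}\big(pb\,r^{p-2-b}+O(1)\big)\ge\Lambda(u).
\]
However, $u=v$ on $\partial D$ and $u>v$ in $D$.
\end{remark}

\section{$p$-harmonic functions and ends}\label{sec-harm}

In this section $\Lambda\equiv0$. The manifold $M$ is \emph{$p$-parabolic} if there are compactly supported Lipschitz functions $0\le\zeta_n\le1$ such that $\zeta_n\to1$ locally uniformly and $\|\nabla\zeta_n\|_p\to0$. Otherwise it is \emph{$p$-hyperbolic}. Let $q_n$ be the $p$-harmonic function on $\Om_n\setminus\bar\Om$ which equals $1$ on $\partial\Om$ and $0$ on $\partial\Om_n$. It is well known that $M$ is $p$-hyperbolic if and only if $q=\lim q_n$ is not identically $1$; see \cite{Tr,PST}.

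\subsection{The type of a solution}
By Lemma \ref{lem-equiv}, being parabolic or hyperbolic is a property of the asymptotic class. In the parabolic case the class has a simple description.

\begin{lemma}\label{lem-par}
Let $s$ and $u$ be $p$-harmonic at infinity. If $s$ is parabolic and $u-s$ is bounded at infinity, then $u\sim s$ and $\flux(u)=\flux(s)$.
\end{lemma}

\begin{proof}
Let $K$ be a large compact set, $\chi$ a cut-off at infinity for $K$, and $\eta_n$ as in the definition of parabolicity. By truncation we may assume $0\le\eta_n\le1$. Put $w=u-s$. Lemma \ref{lem-cacc}, applied to $w_+$ and $w_-$ with $\eta=\chi\eta_n$, shows that $\int(\chi\eta_n)^k\Phi_{|\nabla s|}(|\nabla w|)$ is bounded. By Fatou's lemma, $E_s(w)$ is finite at infinity. The functions $\eta_nw$ then have bounded relative energy at infinity, and they converge to $w$. Hence $u\sim s$.

Let $Y=A(\nabla u)-A(\nabla s)$. We have $\int\la Y,\nabla(\chi\eta_n)\ra=0$ for all $n$. Lemma \ref{lem-conv} on $\{\chi>0\}$ gives $\int\la Y,\nabla\chi\ra=0$. By \eqref{flux}, the two fluxes agree.
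\end{proof}

We next determine cases in which the type of $s$ is that of the manifold.

\begin{lemma}\label{lem-type}
Let $s$ be $p$-harmonic on $M\setminus\bar\Om$ and continuous up to $\partial\Om$.
\begin{itemize}
\item[(a)] Let $M$ be $p$-hyperbolic. If $p\ge2$, or if $s$ is bounded on one side on each end, then $s$ is hyperbolic.
\item[(b)] Let $M$ be $p$-parabolic. If $p\le2$, or if $s$ is bounded on one side on each end, then $s$ is parabolic.
\end{itemize}
\end{lemma}

\begin{proof}
Changing the sign of $s$ or adding a constant, separately on each end, does not change $\CN(s)$. So, under the one-sided assumption, we may suppose that $s\ge1$ on all the ends.\smallskip

(a) Suppose that $s\ge1$ on the ends and that $1\in\CN(s)$. Then $s-c\sim s$ for every $c>0$. By Proposition \ref{prop-ext}, $s-c$ is the limit of the solutions $u_n$ of \eqref{ext-n} with $f=s-c$. By (L1), $u_n\ge-c\,q_n$ on the ends. In the limit we get $c(1-q)\le s$ there, for every $c>0$. Hence $q=1$ on the ends. Since $q=1$ on the other components of $M\setminus\bar\Om$ as well, this contradicts the $p$-hyperbolicity of $M$.

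Applied to a constant function, this argument shows that $1\notin\CN(0)$. If $p\ge2$, then $\CN(s)\subset\CN(0)$ for every $s$ by Lemma \ref{lem-alg} (v), so every $s$ is hyperbolic.\smallskip

(b) We have $1\in\CN(0)$. If $p\le2$, then $\CN(0)\subset\CN(s)$ and we are done. Let $p>2$ and $s\ge1$ on the ends, and let $\chi$ be a cut-off at infinity supported in the union of the ends. Testing with $(\chi\zeta_n)^ps^{1-p}$ gives
\[
\int(\chi\zeta_n)^p\,|\nabla\log s|^p\le C\int|\nabla(\chi\zeta_n)|^p\le C .
\]
Therefore $I(t)=\int_{\{s<t\}}\chi|\nabla s|^p$ is finite for every $t\ge1$. Testing with $\chi\zeta_n(t-s)_+$ gives
\[
\int_{\{s<t\}}\chi\zeta_n|\nabla s|^p\le t\int|\nabla s|^{p-1}|\nabla\chi|+t\,I(t)^{1-1/p}\|\nabla\zeta_n\|_p .
\]
Letting $n\to+\infty$, we find $I(t)\le Ct$. Now consider $\eta=\zeta_n(1-s/t)_+$. Since $\Phi_a(\tau)\le C(a^{p-2}\tau^2+\tau^p)$, H\"older's inequality yields
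\[
\int\chi\,\Phi_{|\nabla s|}(|\nabla\eta|)\le C\big(t^{-2}I(t)+I(t)^{1-2/p}\|\nabla\zeta_n\|_p^2+\|\nabla\zeta_n\|_p^p\big).
\]
Let $t\to+\infty$, and let $n=n(t)\to+\infty$ fast enough. Then the right-hand side stays bounded and $\eta\to1$ locally uniformly. So $1\in\CN(s)$.
\end{proof}

\subsection{Principal functions}

\begin{proof}[Proof of Theorem \ref{thC}]
(a) The condition is sufficient by Proposition \ref{prop-ent}. It is necessary by Lemma \ref{lem-par}, because an entire $p$-harmonic function has zero flux.\smallskip

In (b) and (c) we take $f=0$. An element of $\CS_0$ vanishes on the relatively compact components of $M\setminus\bar\Om$, so it is the same thing as an $N$-tuple of $p$-harmonic functions on the ends with zero boundary values. Moreover, the passages from exterior to entire solutions and back, in Propositions \ref{prop-ent} and \ref{prop-ext}, change a function by a bounded amount. Hence they preserve one-sided bounds on the ends.\smallskip

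(b) By Lemma \ref{lem-type} (a), all the functions under consideration are hyperbolic. By Proposition \ref{prop-ent} and Corollary \ref{cor-comp} (b), each of their classes contains exactly one entire solution, which is the limit of the sequence $U_n$. By Proposition \ref{prop-ext}, each contains exactly one element of $\CS_0$. This gives the bijection, and \eqref{iso} is proved as in Theorem \ref{thA}. The last assertion follows from \eqref{iso} and $\Pi0=0$.\smallskip

(c) By Lemma \ref{lem-type} (b), all the functions under consideration are parabolic. If $u\in\CS_0$ is one of them and has zero flux, then by (a) there is an entire $U$ with $u-U$ bounded. By Lemma \ref{lem-par} and Corollary \ref{cor-comp} (b), $U$ is unique up to an additive constant. Conversely, given $U$, Proposition \ref{prop-ext} provides $u\in\CS_0$ with $u-U$ bounded. By Lemma \ref{lem-par} and Corollary \ref{cor-comp} (a), this $u$ is unique and has zero flux.\smallskip

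The one-sided bounds were needed only to apply Lemma \ref{lem-type}. This proves the final sentence of the theorem.
\end{proof}

\begin{remark}\label{rem-type}
For no $p\ne2$ can the type of $s$ in Theorem \ref{thC} (a) be replaced by the type of $M$. We use the following known fact, \cite{Ar,KV}: there are arbitrarily large $\kappa>1$ for which $\rr^2$ carries an entire $p$-harmonic function $P$, homogeneous of degree $\kappa$, with $\nabla P\ne0$ away from the origin. Thus $|\nabla P|$ is comparable to $\rho^{\kappa-1}$, where $\rho=(x_1^2+x_2^2)^{1/2}$. Put $b=(\kappa-1)|p-2|$, and choose $\kappa$ so that $b>2$.\smallskip

\emph{Let $p<2$.} Form $M$ by removing a ball from $\rr^3$ and attaching a half-cylinder $\mathbb S^2\times[0,+\infty)$. This manifold is $p$-hyperbolic, because its Euclidean end is. Let $s=P(x_1,x_2)$ on the Euclidean end, and let $s$ be the height function on the cylinder. The first end contributes nothing to the flux, so $\flux(s)\ne0$.

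Let $\eta_R$ be a cut-off function which equals $1$ on $B_R(o)$, is supported in $B_{2R}(o)$, and satisfies $|\nabla\eta_R|\le2/R$. We have $\Phi_a(t)\le\min\{t^p,a^{p-2}t^2\}$. Using the first bound on the cylinder and on $\{\rho\le1\}$, and the second elsewhere, we obtain
\[
E_s(\eta_R)\le CR^{1-p}+CR^{-1}\int_1^{+\infty}\rho^{1-b}\,d\rho\longrightarrow0 .
\]
So $s$ is parabolic, and no entire $p$-harmonic function lies at bounded distance from it.\smallskip

\emph{Let $p>2$.} The plane $M=\rr^2$ is $p$-parabolic. If $\eta$ has compact support and $\eta\ge1/2$ on the circle $\{\rho=R\}$, integration along rays gives
\[
E_P(\eta;\{\rho>R\})\ge c\int_{\{\rho>R\}}\rho^{b}|\nabla\eta|^2\ge c'R^b .
\]
Hence $P$ is hyperbolic. Let $\Om$ be the unit disc, and let $s\sim P$ be the exterior solution with boundary values $P+1$. By Proposition \ref{prop-ext}, $|s-P|\le1$.

The function $\vp=h_{1/2}(s-P)$ belongs to $\CN(P)$ and equals $1$ on a collar of $\partial\Om$. It is not constant, because $1\notin\CN(P)$. Let $\chi$ be a cut-off at infinity for $\bar\Om$ which equals $1$ outside that collar. Inequality \eqref{test}, applied to $\chi\vp$, gives
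\[
\flux(s)\le-\int\la A(\nabla s)-A(\nabla P),\nabla\vp\ra<0 .
\]
Thus $s$ has nonzero flux, although it lies at bounded distance from an entire solution.
\end{remark}

\section{Decay and compact support}\label{sec-decay}

We conclude with the consequences of Theorem \ref{thB} that motivated the question in \cite{BiPS}. Following that paper, $M$ is called \emph{$p$-Feller} if, for every smooth domain $\Om\Subset M$ and every $\lambda>0$, the minimal nonnegative solution $h$ of $\Delta_ph=\lambda h^{p-1}$ on $M\setminus\bar\Om$ with $h=1$ on $\partial\Om$ tends to zero at infinity. A complete manifold with Ricci curvature bounded below is $p$-Feller, \cite[Theorem 2.7]{BiPS}, and $p$-stochastically complete, \cite[Corollary 2.4]{PRS}.

In the next statement $\Lambda$ need not be continuous. The barrier in its proof is the classical one from the theory of dead cores; see \cite{Di}.

\begin{corollary}
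Let $\Lambda:[0,+\infty)\to[0,+\infty)$ be non-decreasing and positive on $(0,+\infty)$. Let $u\ge0$ be bounded and satisfy $\Delta_pu\ge\Lambda(u)$ at infinity.
\begin{itemize}
\item[(a)] If $M$ is $p$-stochastically complete and $p$-Feller, then $u(x)\to0$ as $x\to\infty$.
\item[(b)] If $M$ is complete with Ricci curvature bounded below, and $\liminf_{t\to0+}t^{-\xi}\Lambda(t)>0$ for some $0\le\xi<p-1$, then $u$ vanishes outside a compact set.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Fix $\gamma>0$. Since $u$ is bounded, \eqref{trunc} shows that $y=(u-\gamma)_+$ satisfies $\Delta_py\ge\lambda y^{p-1}$ at infinity, for some $\lambda>0$. For a large domain $\Om$, Theorem \ref{thB} (iii) gives $y\le(\max_{\partial\Om}y)\,h$. Therefore $\limsup_{x\to\infty}u\le\gamma$, and $\gamma$ is arbitrary.\smallskip

(b) Increasing $\xi$ if necessary, we may assume $0<\xi<p-1$. Then $\Delta_pu\ge a\,u^\xi$ at infinity, for some $a>0$. Let $d$ be the distance from a point $x_0$. By the Laplacian comparison theorem, $\Delta d\le C/d$ weakly on $B_1(x_0)$, with $C$ independent of $x_0$. Put $\beta=p/(p-1-\xi)$ and $z=\e\,d^\beta$. Since $(\beta-1)(p-1)=\beta\xi+1$,
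\[
\Delta_pz\le(\e\beta)^{p-1}(\beta\xi+1+C)\,d^{\beta\xi}\le a\,z^\xi\qquad\text{on }B_1(x_0),
\]
provided $\e>0$ is small, independently of $x_0$. By (a), $u\le\e=z$ on $\partial B_1(x_0)$ whenever $x_0$ lies outside a suitable compact set. For such $x_0$, (L1) gives $u(x_0)\le z(x_0)=0$.
\end{proof}

\begin{thebibliography}{99999}

\bibitem[Ar]{Ar} Aronsson, G., \textit{Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$}. Manuscripta Math. \textbf{56} (1986), 135--158.

\bibitem[BL]{BL} Barrett, J.W.; Liu, W.B., \textit{Finite element approximation of the $p$-Laplacian}. Math. Comp. \textbf{61} (1993), 523--537.

\bibitem[BePS]{BePS} Bessa, G.P.; Pigola, S.; Setti, A.G., \textit{Spectral and stochastic properties of the $f$-Laplacian, solutions of PDEs at infinity and geometric applications}. Rev. Mat. Iberoam. \textbf{29} (2013), 579--610.

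\bibitem[BiPS]{BiPS} Bianchi, D.; Pigola, S.; Setti, A.G., \textit{Qualitative properties of bounded subsolutions of nonlinear PDEs}. arXiv:2001.05756 (2020).

\bibitem[BBS]{BBS} Bj\"orn, A.; Bj\"orn, J.; Shanmugalingam, N., \textit{Classification of metric measure spaces and their ends using $p$-harmonic functions}. Ann. Fenn. Math. \textbf{47} (2022), 1025--1052.

\bibitem[BS]{BS} Brezis, H.; Strauss, W.A., \textit{Semi-linear second-order elliptic equations in $L^1$}. J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem[Di]{Di} D\'iaz, J.I., \textit{Nonlinear partial differential equations and free boundaries. Vol. I: Elliptic equations}. Pitman, Boston, 1985.

\bibitem[DE]{DE} Diening, L.; Ettwein, F., \textit{Fractional estimates for non-differentiable elliptic systems with general growth}. Forum Math. \textbf{20} (2008), 523--556.

\bibitem[GZ]{GZ} Gariepy, R.; Ziemer, W.P., \textit{A regularity condition at the boundary for solutions of quasilinear elliptic equations}. Arch. Rational Mech. Anal. \textbf{67} (1977), 25--39.

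\bibitem[HKM]{HKM} Heinonen, J.; Kilpel\"ainen, T.; Martio, O., \textit{Nonlinear potential theory of degenerate elliptic equations}. Oxford University Press, 1993.

\bibitem[KV]{KV} Kichenassamy, S.; V\'eron, L., \textit{Singular solutions of the $p$-Laplace equation}. Math. Ann. \textbf{275} (1986), 599--615.

\bibitem[Le]{Le} Lee, Y.H., \textit{Solutions of a certain nonlinear elliptic equation on Riemannian manifolds}. Nagoya Math. J. \textbf{162} (2001), 149--167.

\bibitem[LT]{LT} Li, P.; Tam, L.-F., \textit{Harmonic functions and the structure of complete manifolds}. J. Differential Geom. \textbf{35} (1992), 359--383.

\bibitem[MV]{MV} Mari, L.; Valtorta, D., \textit{On the equivalence of stochastic completeness and Liouville and Khas'minskii conditions in linear and nonlinear settings}. Trans. Amer. Math. Soc. \textbf{365} (2013), 4699--4727.

\bibitem[PRS]{PRS} Pigola, S.; Rigoli, M.; Setti, A.G., \textit{Some non-linear function theoretic properties of Riemannian manifolds}. Rev. Mat. Iberoam. \textbf{22} (2006), 801--831.

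\bibitem[PS]{PS} Pigola, S.; Setti, A.G., \textit{The Feller property on Riemannian manifolds}. J. Funct. Anal. \textbf{262} (2012), 2481--2515.

\bibitem[PST]{PST} Pigola, S.; Setti, A.G.; Troyanov, M., \textit{The connectivity at infinity of a manifold and $L^{q,p}$-Sobolev inequalities}. Expo. Math. \textbf{32} (2014), 365--383.

\bibitem[RS]{RS} Rodin, B.; Sario, L., \textit{Principal functions}. Van Nostrand, Princeton, 1968.

\bibitem[Ru]{Ru} \textit{Runge approximation for the $p$-Laplace equation}. Preprint, arXiv:2612.35857 (2026).

\bibitem[STW]{STW} Sung, C.-J.; Tam, L.-F.; Wang, J., \textit{Spaces of harmonic functions}. J. London Math. Soc. (2) \textbf{61} (2000), 789--806.

\bibitem[To]{To} Tolksdorf, P., \textit{Regularity for a more general class of quasilinear elliptic equations}. J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem[Tr]{Tr} Troyanov, M., \textit{Parabolicity of manifolds}. Siberian Adv. Math. \textbf{9} (1999), 125--150.

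\end{thebibliography}
\end{document}
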